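# Asymptotically optimal bounds for the residual finiteness growth of minimax groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finitely generated extension of a torsion-free nilpotent group of rank $m$ by a virtually abelian group of rank $n$. Deré and Matthys proved that its residual finiteness growth is at most $r^{m+4n}$. We lower the exponent to $m+n+\min(n,\lfloor m/2\rfloor)$. For every fixed $n$, this is optimal up to an additive error that tends to $0$ as $m\to\infty$, even among polycyclic groups. For each such $G$ that is not virtually nilpotent, we also give an explicit integer $\alpha\ge2$ such that the growth lies between $r^{(\alpha+1)/2}$ and $r^\alpha$. This raises the general lower bound from $r$ to $r^{3/2}$ and answers a question of Deré and Matthys.

## 1. Introduction

Let $G$ be a finitely generated residually finite group with word length $|\cdot|$. For $g\ne1$, let $D_G(g)$ be the least index of a normal subgroup not containing $g$. Following Bou-Rabee [1], put
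$$\mathrm{RF}_G(r)=\max\{D_G(g):0<|g|\le r\}.$$
We write $f_1\preceq f_2$ if $f_1(r)\le Cf_2(Cr)$ for some $C$ and all large $r$.

An *$\mathcal M$-group of type $(m,n)$* is a finitely generated group with an exact sequence
$$1\to K\to G\to H\to1,$$
where $K$ is torsion-free nilpotent of finite rank $m$ and $H$ is virtually $\mathbb Z^n$. Here $m$ is the Prüfer rank of $K$, which equals its Hirsch length. Thus $G$ has Hirsch length $h=m+n$. The $\mathcal M$-groups are exactly the finitely generated residually finite virtually solvable minimax groups [5, §3]. They include all virtually polycyclic groups and the groups $\mathrm{BS}(1,k)$.

### Previous results

The best bounds I know of are the following.

* **Upper bounds.** Deré and Matthys [5] proved $\mathrm{RF}_G\preceq r^{m+4n}\preceq r^{4h}$, with refinements discussed in Remark 3. Earlier polynomial bounds [3, 7] depend on the degree of a linear representation.
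* **Lower bounds.** If $G$ is not virtually nilpotent, then $r\preceq\mathrm{RF}_G$ by [5], which extends work of Pengitore [12]. The paper [5] obtains $r^{l+1}$ when $\gamma_l(K)$, with $l>1$, has exponential relative growth. It obtains $r\log r$ for the groups $\mathrm{BS}(1,k)$ and $\mathbb Z^m\rtimes\mathbb Z$ of exponential growth. Its Question 1 asks whether $r\log r$ is a lower bound in general.
* **Virtually nilpotent groups.** This case was settled by Deré, Matthys and Vandeputte [6]: the growth is an explicit power of $\log r$.

### New results

**Theorem A.** *Every $\mathcal M$-group of type $(m,n)$ satisfies*
$$\mathrm{RF}_G\preceq r^{\,m+n+\min(n,\lfloor m/2\rfloor)}.$$
*In particular, $\mathrm{RF}_G\preceq r^{m+2n}$ and $\mathrm{RF}_G\preceq r^{\lfloor4h/3\rfloor}$.*

**Theorem B.** *Put $d=\lfloor m/2\rfloor$ if $m$ is odd and $n$ is even, and $d=\lfloor m/2\rfloor-1$ otherwise. If $n,d\ge1$, there is an $\mathcal M$-group of type $(m,n)$ with*
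$$r^{\,m+n+\frac{nd}{n+d}}\preceq \mathrm{RF}_G.$$
*If $d\ge n$, it can be taken polycyclic.*

For fixed $n$, the exponents in Theorems A and B differ by $O(1/m)$. For $m\ge2n^2+2$, the number $m+2n$ is the least integer exponent valid for all groups of type $(m,n)$, and also for all polycyclic ones. The difference between the exponents also tends to $0$ when $m\ge 3$ is fixed and odd and $n\to\infty$ through even values. So both terms in the minimum are asymptotically sharp.

**Theorem C.** *Let $G$ be an $\mathcal M$-group of type $(m,n)$ that is not virtually nilpotent. The integer $\alpha$ defined in §2 satisfies $\alpha\ge2$ and*
$$r^{\max\{(\alpha+1)/2,\ \alpha-3n/2\}}\preceq\mathrm{RF}_G\preceq r^\alpha.$$
*In particular, $r^{3/2}\preceq\mathrm{RF}_G$. If $G$ has a finite-index subgroup $K\rtimes\mathbb Z^n$ in which $\mathbb Z^n$ acts semisimply on the Lie algebra of $K$, the lower exponent can be replaced by $\max\{3\alpha/4,\ \alpha-n/2\}$.*

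This answers [5, Question 1] with a power to spare. The bound $r^{3/2}$ was known for lamplighter groups [2], which are not minimax. We do not determine $\mathrm{RF}_G$ exactly. Section 9 describes two number-theoretic obstacles to doing so.

Constants in $O(\cdot)$ and $\ll$ may depend on $G$ and on fixed auxiliary choices.

## 2. Two exponents attached to $G$

### 2.1. The algebraic setting

The following is a version of Mostow's algebraic hull.

**Lemma 1.** *There is an embedding $G\le\mathrm{GL}_\nu(\mathbb Q)$ in which $K$ is unipotent and the Zariski closure of $G$ has unipotent radical of dimension $m+n$.*

*Proof.* Every finitely generated virtually abelian group has a faithful rational representation that is unipotent on a finite-index subgroup: induce from a normal free abelian subgroup of finite index. Call such a representation *standard*.

The group $G$ is virtually a torsion-free solvable minimax group [5, §3]. By Wehrfritz's theorem it has a faithful rational representation $\sigma_1$ ([17]; see [9, §5.1]). Let $K_1$ consist of the elements mapped into the unipotent radical of the Zariski closure. Then $G/K_1$ is virtually abelian. Let $\sigma_2$ be a standard representation of $G/K_1$, and put $\sigma=\sigma_1\oplus\sigma_2$.

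If $\sigma(g)$ is semisimple, then a power of $\sigma_2(g)$ is trivial, so a power of $g$ lies in $K_1$. That power is both semisimple and unipotent under $\sigma_1$. Hence $g$ has finite order.

The Zariski closure of $\sigma(K)$ is nilpotent. It is therefore the direct product of a unipotent group and its subgroup $\mathbf S$ of semisimple elements. The group $\mathbf S$ is defined over $\mathbb Q$, is normalized by $\sigma(G)$, and meets $\sigma(K)$ trivially. Factoring it out gives a rational representation $\sigma_3$ of $G$ that is faithful and unipotent on $K$. Let $\sigma_4$ be a standard representation of $H$, and embed $G$ by $\sigma_3\oplus\sigma_4$.

The closure of $K$ is now unipotent of dimension $m$. Modulo this subgroup, the identity component of the closure of $G$ is commutative and has a dense $n$-generated subgroup. Its unipotent part thus has dimension at most $n$. It maps onto $\mathbb G_a^n$ through $\sigma_4$, so the dimension is exactly $n$. ∎

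Fix any embedding with these properties. Let $\mathbf G,\mathbf K$ be the Zariski closures of $G,K$. Write $\mathbf G^\circ=\mathbf U\rtimes\mathbf T$, with $\mathbf U$ unipotent and $\mathbf T$ a $\mathbb Q$-torus. Let $\mathfrak k\subset\mathfrak u$ be the rational Lie algebras of $\mathbf K\subset\mathbf U$. Their dimensions are $m$ and $m+n$. A field or ring as a subscript denotes extension of scalars.

We also fix:

* a finite-index normal subgroup $G_0$ of $G$ with $K\le G_0\le\mathbf G^\circ$ and $\Gamma:=G_0/K\cong\mathbb Z^n$;
* a number field $F\subset\overline{\mathbb Q}$ over which $\mathbf T$ splits;
* a full lattice $\Lambda\subset\mathfrak k$ such that $\exp\Lambda$ is a subgroup of $K$ [14, Ch. 6].

The character group of $\mathbf T=\mathbf G^\circ/\mathbf U$ is written additively. Each character $\chi$ gives a homomorphism $\Gamma\to F^\times$. By Zariski density, this has infinite image if $\chi\ne0$. Let $\mathfrak u_\chi\subset\mathfrak u_{\overline{\mathbb Q}}$ be the weight spaces of $\mathbf T$. Since $\mathbf G^\circ/\mathbf K$ is commutative,
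$$[\mathfrak u,\mathfrak u]\subset\mathfrak k,\qquad \mathfrak u_\chi\subset\mathfrak k_{\overline{\mathbb Q}}\quad(\chi\ne0).\tag{1}$$

*Invariant* always means invariant under $\mathrm{Ad}(G)$. By density, an invariant subspace is $\mathbf G$-invariant. It is therefore an ideal and the sum of its weight components.

### 2.2. Two ranks of a group of characters

Let $X$ be a group of characters of $\mathbf T$. Define $\rho(X)$ as the largest rank of a bilinear form
$$X\times\Gamma\to\mathbb Q,\qquad(\chi,\gamma)\mapsto\lambda(\chi(\gamma)),$$
where $\lambda$ ranges over the homomorphisms $\overline{\mathbb Q}^\times\to\mathbb Q$. Then $\rho(X)\le\min(n,\operatorname{rk}X)$, and $\rho(X)\ge1$ if $X\ne0$.

Let $X'\le X$ and $\Gamma'\le\Gamma$ have ranks $a,b\ge1$. Call this pair *balanced* if
$$\frac{\operatorname{rk}X''}{a}+\frac{\operatorname{rk}\Gamma''}{b}\le1$$
whenever $X''\le X'$ and $\Gamma''\le\Gamma'$ satisfy $\chi(\gamma)=1$ for all $\chi\in X''$, $\gamma\in\Gamma''$. Let $\mu(X)$ be the maximum of $ab/(a+b)$ over balanced pairs, with $\mu(0)=0$.

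A pair with $a=b$ on which one of the forms above is nondegenerate is balanced. Hence
$$\mu(X)\ge\rho(X)/2.\tag{2}$$

### 2.3. Costs of an invariant subspace

For an invariant subspace $\mathfrak j\subset\mathfrak k_{\overline{\mathbb Q}}$, put
$$\mathfrak q=\mathfrak u_{\overline{\mathbb Q}}/\mathfrak j,\qquad\mathfrak l=\mathfrak k_{\overline{\mathbb Q}}/\mathfrak j.$$
Let $\Phi(\mathfrak j)$ be the set of nonzero weights of $\mathfrak q$, or equivalently of $\mathfrak l$. Let $X(\mathfrak j)$ be the group they generate. With $Z$ denoting the centre of a Lie algebra, define
$$u(\mathfrak j)=\dim\mathfrak l+\dim\frac{\mathfrak q}{\mathfrak l+Z(\mathfrak q)},$$
$$\varepsilon(\mathfrak j)=\min\Big\{\dim\frac{\mathfrak l+Z(\mathfrak q_0)}{\mathfrak l+Z(\mathfrak q)},\ \sum_{\chi\in\Phi(\mathfrak j)}(\dim\mathfrak q_\chi-1)\Big\}.$$
These definitions make sense over any field containing $F$ and are unchanged by field extension. The *upper and lower costs* of $\mathfrak j$ are
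$$c^+(\mathfrak j)=u(\mathfrak j)+\rho(X(\mathfrak j)),\qquad c^-(\mathfrak j)=u(\mathfrak j)-\varepsilon(\mathfrak j)+\mu(X(\mathfrak j)).$$

Both costs take finitely many values and are invariant under $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. So for $s\ge0$ the intersection
$$\mathfrak v^\pm(s)=\bigcap\{\mathfrak j:c^\pm(\mathfrak j)\le s\}$$
is defined over $\mathbb Q$. We regard it as an invariant subspace of $\mathfrak k$. It is zero for large $s$.

### 2.4. Thin subspaces and the main estimate

Let $v$ be a place of $\mathbb Q$. Call $x\in\mathfrak k_{\mathbb Q_v}$ *contracted* if $\mathrm{Ad}(g)^kx\to0$ as $k\to\infty$ for some $g\in G_0$. Let $\mathfrak e_v$ be the Lie subalgebra generated by the contracted vectors. It is invariant, and it is an analogue of the exponential radical of Guivarc'h and Osin [11].

An invariant subspace $\mathfrak v\subset\mathfrak k$ is *thin* if $\mathfrak v_{\mathbb Q_v}\cap\mathfrak e_v=0$ for every $v$, and *thick* otherwise. We write $K_{\mathfrak v}=K\cap\exp\mathfrak v$. Define
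$$\alpha=\min\{s:\mathfrak v^+(s)\text{ is thin}\},\qquad\beta=\min\{s:\mathfrak v^-(s)\text{ is thin}\}.$$
The number $\alpha$ is an integer.

**Theorem D.** *If $G$ is not virtually nilpotent, then $r^\beta\preceq\mathrm{RF}_G\preceq r^\alpha$.*

Theorem D is proved in §§4–8. We first deduce the other theorems from it.

## 3. Proofs of Theorems A, B and C

### Proof of Theorem A

For virtually nilpotent groups the growth is polylogarithmic [5, 6], and for finite groups it is bounded. By Theorem D it therefore suffices to bound $\alpha$. We work over $\overline{\mathbb Q}$.

For a subspace $W$ of the rational span of the weights, put
$$f(W)=\sum_{0\ne\chi\in W}\dim\mathfrak u_\chi-2\dim W.$$
Then $f(W_1+W_2)+f(W_1\cap W_2)\ge f(W_1)+f(W_2)$. So a sum of maximizers of $f$ is a maximizer, and there is a unique largest maximizer $W$. From $f(W)\ge f(0)=0$ and (1), we get
$$\dim W\le\lfloor m/2\rfloor.$$

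Put $\mathfrak u'=\bigoplus_{\chi\in W}\mathfrak u_\chi$ and $\mathfrak u''=\bigoplus_{\chi\notin W}\mathfrak u_\chi$. Let $\chi\notin W$ be a weight. Since $f(W+\mathbb Q\chi)<f(W)$, the only weight in $(W+\mathbb Q\chi)\setminus W$ is $\chi$, and $\dim\mathfrak u_\chi=1$. This has two consequences.

* The subalgebra $\mathfrak u'$ normalizes the line $\mathfrak u_\chi$. By nilpotency it centralizes this line. Thus $[\mathfrak u',\mathfrak u'']=0$.
* No weight lies in $-\chi+W$. Thus $\mathfrak u''$ is a subalgebra.

So $\mathfrak u_{\overline{\mathbb Q}}=\mathfrak u'\times\mathfrak u''$. By uniqueness of $W$, both factors are stable under the normalizer $N_{\mathbf G}(\mathbf T)$. Conjugacy of maximal tori gives $\mathbf G=\mathbf U\,N_{\mathbf G}(\mathbf T)$, so both factors are invariant.

Take $\mathfrak j_1=\mathfrak u''$ and $\mathfrak j_2=\mathfrak k_{\overline{\mathbb Q}}\cap\mathfrak u'$. Since $X(\mathfrak j_1)\subset W$,
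$$c^+(\mathfrak j_1)\le m+n+\min(n,\lfloor m/2\rfloor).$$
Modulo $\mathfrak j_2$, the factor $\mathfrak u'$ is central by (1). Hence $u(\mathfrak j_2)=\dim\mathfrak u''\le m$ and $c^+(\mathfrak j_2)\le m+n$. As $\mathfrak j_1\cap\mathfrak j_2=0$, we obtain
$$\alpha\le m+n+\min(n,\lfloor m/2\rfloor).$$
The bound in terms of $h$ follows from $\min(n,m/2)\le(m+n)/3$. ∎

### Proof of Theorem C

Since $\mathbf G^\circ$ is not nilpotent, there is a nonzero weight.

Every invariant $\mathfrak v\subset\mathfrak k$ in which a nonzero weight occurs is thick. Indeed, for some $g\in G_0$, the rational matrix $\mathrm{Ad}(g)|_{\mathfrak v}$ has an eigenvalue that is not a root of unity. By Kronecker's theorem, at some place $v$ it has an eigenvalue of absolute value different from $1$. So $g$ or $g^{-1}$ contracts a nonzero vector of $\mathfrak v_{\mathbb Q_v}$.

If $\Phi(\mathfrak j)\ne\emptyset$, then $c^+(\mathfrak j)\ge2$. Thus every nonzero weight occurs in $\mathfrak v^+(1)$, and $\alpha\ge2$.

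Now let $\mathfrak j$ be a proper invariant subspace, and omit it from the notation. Adding the two bounds in the definition of $\varepsilon$ gives
$$2\varepsilon\le(u-\dim\mathfrak l)+(\dim\mathfrak l-|\Phi|)\le u-\rho.$$
With (2), this yields $c^-\ge(c^++\rho)/2$. If $\rho=0$, then $\Phi=\emptyset$ and $c^-=c^+\ge1$. In either case,
$$c^-\ge(c^++1)/2.$$
Also $\varepsilon\le n$ and $\rho\le n$, so $c^-\ge c^+-3n/2$.

The thin subspace $\mathfrak v^-(\beta)$ is an intersection of proper subspaces with $c^-\le\beta$. All of these have $c^+\le\min(2\beta-1,\beta+3n/2)$. Hence $\alpha\le\min(2\beta-1,\beta+3n/2)$, as required.

In the split semisimple case, we may take $G_0=K\rtimes A$ with $A\cong\mathbb Z^n$. The unipotent part of each element of $A$ commutes with $K$ and with $A$, so it is central in $\mathbf G^\circ$. These unipotent parts are Zariski dense in $\mathbf U/\mathbf K$. Therefore $\mathfrak u=\mathfrak k+Z(\mathfrak u)$, and every $\mathfrak j$ has $u=\dim\mathfrak l$ and $\varepsilon=0$. Since $\rho\le\min(u,n)$,
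$$c^-\ge u+\rho/2\ge\max\{3c^+/4,\ c^+-n/2\}.$$
We conclude as before. ∎

### Proof of Theorem B

**Lemma 2.** *Let $n,d\ge1$. There are a symplectic $\mathbb Q$-space $(V,\omega)$ of dimension $2d$, a maximal $\mathbb Q$-torus $\mathbf T\subset\mathrm{Sp}(V)$, and a subgroup $\Theta\cong\mathbb Z^n$ of $\mathbf T(\mathbb Q)$ with positive real eigenvalues, such that*
$$\chi(t)\ne1\quad\text{for every character }\chi\ne0\text{ and every }t\in\Theta\setminus\{1\}.\tag{3}$$
*If $d\ge n$, we can arrange that $\Theta$ preserves a full lattice in $V$.*

*Proof.* For the first assertion, take the diagonal torus, with weights $\pm\chi_1,\dots,\pm\chi_d$. Choose generators $t_j$ of $\Theta$ so that the $nd$ numbers $\chi_i(t_j)$ are distinct primes. Then (3) follows from unique factorization.

Now suppose $d\ge n$. Take a totally real field $E_0$ of degree $d$ and a rational prime that splits completely in it. Choose a totally positive $a\in E_0$ with valuation $1$ at one prime above it and valuation $0$ at the others. The $d$ conjugates of $a$ are then independent modulo squares in the normal closure of $E_0$.

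Let $V=E=E_0(\sqrt a)$ and $\omega(x,y)=\mathrm{Tr}_{E/\mathbb Q}(\sqrt a\,x\bar y)$. Let $\mathbf T$ be the torus of elements of relative norm one. The Galois group acts on its character group $\mathbb Z^d$ by signed permutations. The action includes all sign changes and is transitive on coordinates, so it is irreducible over $\mathbb Q$.

By Dirichlet's unit theorem, the totally positive units of relative norm one form a free abelian group of rank $d$. Let $\Theta$ be a subgroup of rank $n$. It preserves the ring of integers of $E$. For $t\in\Theta\setminus\{1\}$, the group $\{\chi:\chi(t)=1\}$ is Galois invariant and has rank less than $d$. It is therefore zero. ∎

Put $k=m+n-2d\ge3$. If $k$ is odd, let $\mathfrak n$ be the rational Heisenberg algebra of dimension $k$. If $k$ is even, let $\mathfrak n$ be the central product of the $4$-dimensional filiform algebra and the Heisenberg algebra of dimension $k-3$. In both cases the centre of $\mathfrak n$ is a line $\mathbb Qz\subset[\mathfrak n,\mathfrak n]$.

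By the choice of $d$, the derived algebra of $\mathfrak n$ has codimension at least $n$. Choose a subspace $\mathfrak n_1\supset[\mathfrak n,\mathfrak n]$ of codimension $n$, and a basis $y_1,\dots,y_n$ of a complement. Define
$$\mathfrak u=V\oplus\mathfrak n,\qquad\mathfrak k=V\oplus\mathfrak n_1,$$
with $[V,\mathfrak n]=0$ and $[x,x']=\omega(x,x')z$ for $x,x'\in V$. Let $\mathbf T$ act trivially on $\mathfrak n$, and put $\mathbf G=\exp(\mathfrak u)\rtimes\mathbf T$.

Let $t_1,\dots,t_n$ be a basis of $\Theta$. Let $G$ be generated by the elements $\exp(y_j)t_j$ and the exponentials of bases of $V$ and $\mathfrak n_1$. Then $K=G\cap\exp\mathfrak k$ has rank $m$, and $G/K\cong\mathbb Z^n$. By Jordan decomposition and (3), $G$ is Zariski dense in $\mathbf G$. So this embedding has the properties in Lemma 1.

If $\Theta$ preserves a lattice in $V$, choose the basis of $V$ inside it. The exponentials of this lattice and of the chosen basis of $\mathfrak n$ generate a finitely generated nilpotent group $U_1$ normalized by $\Theta$. Then $G\le U_1\rtimes\Theta$ is polycyclic.

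The space $V_{\mathbb R}$ is spanned by vectors contracted by $(\exp(y_1)t_1)^{\pm1}$. So $z\in\mathfrak e_\infty$. Every nonzero ideal of $\mathfrak u_{\overline{\mathbb Q}}$ contains $z$, because $z$ spans the centre. Hence $\mathfrak v^-(s)$ is thick for $s<c^-(0)$, and $\beta\ge c^-(0)$.

Since $Z(\mathfrak u)=Z(\mathfrak n)=\mathbb Qz\subset\mathfrak k$, we have $u(0)=m+n$ and $\varepsilon(0)=0$. By (3), the pair $(X(0),\Gamma)$ is balanced, with ranks $d$ and $n$. Therefore
$$\beta\ge m+n+\frac{nd}{n+d},$$
and Theorem D applies. ∎

**Remark 3.** The refined exponent in [5, §6.2] is $\delta+(1+\epsilon_1+\epsilon_2+\epsilon_3)n$. Here $\delta$ is the least number such that the invariant subspaces of $\mathfrak k_{\overline{\mathbb Q}}$ of codimension at most $\delta$ intersect trivially. Each $\epsilon_i$ is $0$ or $1$, and $\epsilon_2=\epsilon_3=0$ only in the split semisimple case. We always have $\alpha\le\delta+2n$, and in that case $\alpha\le\delta+n$. So $\alpha$ never exceeds the refined exponent either.

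A remark in [5, §6.3] asserts that the case $H=\mathbb Z^n$ reduces to $n=1$, which would contradict Theorem B. That remark applies a statement about quotients to subgroups. It already fails for the Heisenberg group with $K$ its centre.

## 4. Characters modulo primes

Let $X$ be a group of characters of $\mathbf T$. Discard the finitely many primes of $F$ at which some $\chi(\gamma)$ is not a unit. For every other prime $\mathfrak p$, let $o_{\mathfrak p}(X)$ be the index in $\Gamma$ of
$$\{\gamma:\chi(\gamma)\equiv1\pmod{\mathfrak p}\text{ for all }\chi\in X\}.$$
This index is prime to the residue characteristic.

**Lemma 4.** *If $\mathfrak p$ has residue field $\mathbb F_p$, then $o_{\mathfrak p}(X)\ll p^{\rho(X)}$.*

*Proof.* Let $A$ be the group generated by the values $\chi(\gamma)$, and let $e$ be the order of its torsion subgroup. The group $A^e$ is free abelian. So the reduction map $A^e\to\mathbb F_p^\times\cong\mathbb Z/(p-1)$ lifts to a homomorphism $\lambda:A^e\to\mathbb Z$, which extends to $\overline{\mathbb Q}^\times\to\mathbb Q$.

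The resulting image of $\Gamma^e$ in $\mathrm{Hom}(X,\mathbb Z)$ is free of rank at most $\rho(X)$. Its reduction modulo $p-1$ has at most $(p-1)^{\rho(X)}$ elements. Thus $o_{\mathfrak p}(X)\le e^np^{\rho(X)}$. ∎

For the converse direction we use a special case of Philippon's theorem ([13, Théorème 2.1]; see also [16, Ch. 5]).

**Zero estimate.** *For each $a\ge1$ there is a constant $c(a)$ with the following property. Let $\Sigma\subset(\overline{\mathbb Q}^\times)^a$ be a finite set containing $1$, and let $P\ge1$. Suppose a nonzero polynomial of degree at most $P$ in each variable vanishes at every product of $a$ elements of $\Sigma$. Then some subtorus $\mathbf S\subset\mathbb G_m^a$ of codimension $k\ge1$ satisfies $|\Sigma\mathbf S/\mathbf S|\le c(a)P^k$.*

**Proposition 5.** *If $X\ne0$ and $y\ge1$, then*
$$\sum_{o_{\mathfrak p}(X)\le y}\log\mathrm N\mathfrak p\ll y^{1/\mu(X)}.$$

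For a single character this is classical; see Matthews [10]. The proof below is modelled on the interpolation determinants of transcendence theory. The quantity $ab/(a+b)$ is the one in the Masser–Waldschmidt theorem on ranks of matrices of logarithms [15].

*Proof.* Take a balanced pair $(X',\Gamma')$ with $1/\mu(X)=1/a+1/b$. Choose bases $\chi_1,\dots,\chi_a$ and $\gamma_1,\dots,\gamma_b$. For a large constant $C$, put
$$P=\lceil(2y)^{1/a}\rceil,\qquad Q=\lceil CP^{a/b}\rceil,\qquad s=P^a\ge2y.$$
Consider the matrix $(\chi(\gamma))$ whose rows and columns are indexed by
$$\chi=\sum_ie_i\chi_i\quad(0\le e_i<P),\qquad\gamma=\prod_j\gamma_j^{f_j}\quad(0\le f_j\le aQ).$$

We claim that its $s$ rows are linearly independent. Let $\theta=(\chi_1,\dots,\chi_a):\Gamma'\to\mathbb G_m^a$, and let $\Sigma$ be the image of the box $0\le f_j\le Q$. A linear relation between the rows is a polynomial as in the zero estimate. So it gives a subtorus $\mathbf S$ of codimension $k\ge1$ with $|\Sigma\mathbf S/\mathbf S|\le c(a)P^k$.

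The characters trivial on $\mathbf S$ form a subgroup of $X'$ of rank $k$. Since the pair is balanced, $\Gamma'/\theta^{-1}(\mathbf S)$ has rank at least $bk/a$. Therefore
$$|\Sigma\mathbf S/\mathbf S|\ge Q^{bk/a}\ge C^{b/a}P^k.$$
This is a contradiction for large $C$, which proves the claim.

Each entry of the matrix is a product of $O(PQ)$ of the fixed numbers $\chi_i(\gamma_j)$. Multiply all entries by a common denominator of size $e^{O(PQ)}$. They become algebraic integers whose conjugates have absolute value at most $e^{O(PQ)}$. A nonzero $s\times s$ minor $\Delta$ then satisfies
$$\log|\mathrm N_{F/\mathbb Q}\Delta|\ll s\log s+sPQ\ll sPQ.$$

If $o_{\mathfrak p}(X)\le y$, the columns of this minor take at most $y\le s/2$ distinct values modulo $\mathfrak p$. Subtracting congruent columns shows that $\Delta$ has $\mathfrak p$-adic valuation at least $s/2$. Hence the sum in the statement is $O(PQ)=O(y^{1/a+1/b})$. ∎

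## 5. The upper bound in Theorem D

**Lemma 6.** *Let $\Omega\supset\overline{\mathbb Q}$ be algebraically closed, and let $\mathfrak j\subset\mathfrak k_\Omega$ be invariant. There is an algebraic representation $\phi$ of $\mathbf G$ over $\Omega$ such that:*

1. *$\phi(\mathbf U)$ is upper unitriangular and has dimension $u(\mathfrak j)$;*
2. *$\phi(\mathbf T)$ is diagonal, with diagonal characters in $X(\mathfrak j)$;*
3. *$\mathfrak k_\Omega\cap\ker d\phi=\mathfrak j$.*

*Proof.* The action on $Z(\mathfrak q)$ factors through $\mathbf G/\mathbf U$, so it is completely reducible. Choose an invariant complement $\mathfrak a/\mathfrak j$ to $\mathfrak l\cap Z(\mathfrak q)$ in $Z(\mathfrak q)$. Then $\mathfrak a\cap\mathfrak k_\Omega=\mathfrak j$. The quotient $\mathfrak u_\Omega/\mathfrak a$ has dimension $u(\mathfrak j)$, and its set of nonzero weights is $\Phi(\mathfrak j)$.

Let $\mathbf T'\subset\mathbf T$ be the common kernel of these weights. In $\mathbf G/\exp\mathfrak a$, it is the group of semisimple central elements of the identity component. So it is normal there. The character group of $\mathbf T/\mathbf T'$ is $X(\mathfrak j)$.

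Take a faithful representation of $(\mathbf G/\exp\mathfrak a)/\mathbf T'$. Choose a basis of weight vectors adapted to a $\mathbf G^\circ$-invariant full flag. ∎

For $g\in K$, let $\mathrm{ht}(g)=1+\log b$, where $b$ is the largest absolute value of a numerator or denominator in the matrix $\log g$. Since $G$ is a finitely generated rational matrix group, $\mathrm{ht}(g)\ll|g|$ for $g\ne1$.

**Lemma 7.** *Fix an invariant $\mathfrak j\subset\mathfrak k_{\overline{\mathbb Q}}$. If $g\in K$ and $\log g\notin\mathfrak j$, then $D_G(g)\ll\mathrm{ht}(g)^{c^+(\mathfrak j)}$.*

*Proof.* We reduce the representation $\phi$ of Lemma 6 modulo a small prime, as in [3]. Let $E\supset F$ be a number field over which $\phi$ is defined. Obtain a ring $R$ from its ring of integers by inverting one integer. Choose that integer so that $\phi(G)$ has entries in $R$ and $(\deg\phi)!$ is invertible.

The matrix $\log\phi(g)=d\phi(\log g)$ has a nonzero entry. A positive integer multiple of this entry is an algebraic integer whose norm has absolute value at most $e^{O(\mathrm{ht}(g))}$. By the prime ideal theorem, the product of the norms of the degree-one primes of norm at most $x$ is $e^{(1+o(1))x}$. So the entry is nonzero modulo some degree-one prime $\mathfrak p$ of $R$ of norm $p\ll\mathrm{ht}(g)$, and we may avoid any fixed finite set of primes. It follows that $\phi(g)\not\equiv1\pmod{\mathfrak p}$.

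Every element of $\phi(G_0)$ has the form $\exp(x)t$, where $t$ is its diagonal part and $x$ is a matrix over $R$ in $\mathrm{Lie}\,\phi(\mathbf U)$. Such matrices $x$ form a finitely generated torsion-free $R$-module of rank $u(\mathfrak j)$. They therefore have at most $p^{u(\mathfrak j)}$ residues modulo $\mathfrak p$. By Lemma 4, the matrices $t$ have $O(p^{\rho(X(\mathfrak j))})$ residues. So the reduction of $\phi(G)$ has order $O([G:G_0]\,p^{c^+(\mathfrak j)})$. ∎

**Lemma 8.** *If $\mathfrak v$ is thin, then $\mathrm{ht}(g)\ll\log(2+|g|)$ for $g\in K_{\mathfrak v}$.*

*Proof.* Fix a place $v$. Apply Lemma 6 over $\Omega=\overline{\mathbb Q}_v$, with $\mathfrak j=\mathfrak e_v\otimes\Omega$.

For $g\in G_0$, consider the sum of the generalized eigenspaces of $\mathrm{Ad}(g)$ for eigenvalues of absolute value less than $1$. It is defined over $\mathbb Q_v$ and lies in $\mathfrak j$. The same holds for $g^{-1}$. Thus $|\chi(g)|_v=1$ for all $\chi\in X(\mathfrak j)$.

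So $\phi(G_0)$ consists of triangular matrices whose diagonal entries have absolute value $1$. A product of $k$ matrices from a fixed finite set of this kind has entries of size $O(k^{\deg\phi})$. Since $G_0$ has finite index, $d\phi(\log g)=\log\phi(g)$ is polynomially bounded in $|g|$ for $g\in K_{\mathfrak v}$.

By thinness, $d\phi$ is injective on $\mathfrak v_{\mathbb Q_v}$. Hence $\log g$ is polynomially bounded at $v$. Apply this at the real place and at the finitely many primes occurring in the denominators of $\log K$. ∎

**Proof that $\mathrm{RF}_G\preceq r^\alpha$.** The thin subspace $\mathfrak v=\mathfrak v^+(\alpha)$ is the intersection of finitely many subspaces $\mathfrak j_i$ with $c^+(\mathfrak j_i)\le\alpha$. Let $0<|g|\le r$, with $r$ large.

* If $g\notin G_0$, then $g$ survives in $G/G_0$.
* If $g\in G_0\setminus K$, then $g$ survives in $H/\Gamma^p$ for some prime $p\ll\log r$. This quotient has order $O((\log r)^n)$.
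* If $g\in K\setminus K_{\mathfrak v}$, then Lemma 7 for some $\mathfrak j_i$ gives $D_G(g)\ll r^\alpha$.
* If $g\in K_{\mathfrak v}$, then Lemma 8 and Lemma 7 for $\mathfrak j=0$ give $D_G(g)\ll(\log r)^{c^+(0)}$.

We showed in §3, without using Theorem D, that $\alpha\ge2$. So all four bounds are $O(r^\alpha)$. ∎

## 6. Short elements in thick subspaces

Write $K_{\mathfrak v}^M$ for the subgroup generated by the $M$-th powers in $K_{\mathfrak v}$.

**Proposition 9.** *If $\mathfrak v$ is thick, then for every integer $M\ge2$ the group $K_{\mathfrak v}^M$ contains a nontrivial element of length $O(\log M)$.*

The proof combines a locally compact envelope of $G$ (compare [4]), the distortion argument of Guivarc'h and Osin [11], and the pigeonhole argument of [5, §7].

*Proof.* **Step 1: an envelope.** Let $\mathbb A=\mathbb R\times\mathbb A_f$ be the adeles of $\mathbb Q$, and embed rational points diagonally. The closure $O=\exp(\Lambda\otimes\widehat{\mathbb Z})$ of $\exp\Lambda$ is a compact open subgroup of $\mathbf K(\mathbb A_f)$, and $O\cap\mathbf K(\mathbb Q)=\exp\Lambda$. The closure of $K$ in $\mathbf K(\mathbb A_f)$ is therefore $KO$, and $KO\cap\mathbf K(\mathbb Q)=K$.

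Put $L=\mathbf K(\mathbb R)\times KO$. This is an open subgroup of $\mathbf K(\mathbb A)$, it is normalized by $G$, and $G\cap L=K$.

Let $\mathbf V$ be the unipotent group with Lie algebra $\mathfrak v$. The space $\mathbf V(\mathbb Q)\backslash\mathbf V(\mathbb A)$ is compact. The orbits of the open subgroup $L\cap\mathbf V(\mathbb A)$ on it are open, hence closed and compact. Thus
$$L\cap\mathbf V(\mathbb A)=K_{\mathfrak v}C\tag{4}$$
for a compact set $C\subset L$. The same argument for $\mathfrak k$ shows that $K$ is cocompact in $L$.

Give $\widetilde G=G\cdot L$ the locally compact topology in which $L$ is open. Then $G$ is discrete and cocompact in $\widetilde G$. So $\widetilde G$ has a word length $\|\cdot\|$ with respect to a compact generating neighbourhood of $1$. This length is bounded on compact sets. By the Švarc–Milnor lemma, $|g|\ll1+\|g\|$ for $g\in G$.

**Step 2: distortion.** Choose $v$ with $\mathfrak v_{\mathbb Q_v}\cap\mathfrak e_v\ne0$. View $\mathbf K(\mathbb Q_v)$ as a factor of $\mathbf K(\mathbb A)$. Let $\mathfrak s$ be the set of $x\in\mathfrak k_{\mathbb Q_v}$ such that, for all $t\in\mathbb Q_v$,
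$$\exp(tx)\in L\quad\text{and}\quad\|\exp(tx)\|=O_x(\log(2+|t|_v)).$$

Suppose $g$ contracts $x$. The contraction is exponential, so $g^k\exp(tx)g^{-k}$ lies in a fixed compact neighbourhood of $1$ in $L$ for some $k\ll\log(2+|t|_v)$. Hence $x\in\mathfrak s$.

The set $\mathfrak s$ is closed under scalar multiplication. To see that it is a Lie subalgebra, let $\mathfrak f$ be the free nilpotent rational Lie algebra of class $\nu$ on $\xi,\eta$. The subgroups $\exp(\mathbb Q\xi)$ and $\exp(\mathbb Q\eta)$ generate the abelianization of the nilpotent group $\exp\mathfrak f$, so they generate $\exp\mathfrak f$. Thus $\exp(\xi+\eta)$ and $\exp[\xi,\eta]$ are fixed finite words in these subgroups. Substituting $(tx,ty)$ and $(tx,y)$ respectively shows that $x,y\in\mathfrak s$ implies $x+y,[x,y]\in\mathfrak s$.

Therefore $\mathfrak e_v\subset\mathfrak s$.

**Step 3: counting.** Take $0\ne x\in\mathfrak v_{\mathbb Q_v}\cap\mathfrak e_v$. By (4), write $\exp(tx)=k_tc_t$ with $k_t\in K_{\mathfrak v}$ and $c_t\in C$. If $|t|_v\le y$ and $y\ge2$, then $|k_t|\ll\log y$.

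If $k_t=k_{t'}$, then $\exp((t'-t)x)\in C^{-1}C$, so $|t'-t|_v$ is bounded. The ball $|t|_v\le y$ has Haar measure $\gg y$. It therefore yields $\gg y$ distinct elements $k_t$.

The group $K_{\mathfrak v}$ has a central series with at most $m$ factors, each a subgroup of $\mathbb Q$. So $[K_{\mathfrak v}:K_{\mathfrak v}^M]\le M^m$. Take $y$ to be a large constant times $M^m$. Two distinct elements $k_t$ then lie in the same coset of $K_{\mathfrak v}^M$, and their quotient is the required element. ∎

## 7. The size of arbitrary finite quotients

Fix an invariant subspace $\mathfrak v\subset\mathfrak k$. For each prime $p$, choose a prime $\mathfrak p$ of $F$ above it. Let $\mathcal O$ be the valuation ring of the completion $F_{\mathfrak p}$.

Choose lifts $g_1,\dots,g_n\in G_0$ of a basis of $\Gamma$. By (1), we can write
$$g_i=k_i\exp(y_i)t_i,\qquad k_i\in\mathbf K(\mathbb Q),\quad y_i\in\mathfrak u\cap\mathfrak u_0,\quad t_i\in\mathbf T(\mathbb Q).$$
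The map $\exp(x)t\mapsto x+\mathfrak k$ is a homomorphism from $\mathbf G^\circ$ onto $\mathfrak u/\mathfrak k$. By density the $y_i$ span this $n$-dimensional space, so they form a basis of it. Put
$$\mathfrak k_p=\Lambda\otimes\mathbb Z_p,\qquad\mathfrak u_p=\mathfrak k_p\oplus\bigoplus_i\mathbb Z_py_i.$$
Let $\mathfrak k_{\mathcal O},\mathfrak u_{\mathcal O}$ be their extensions to $\mathcal O$. For all large $p$, the following hold.

* **(P1)** We have $p>\nu$, and $p$ is unramified in $F$. The group $G$ and all $k_i,t_i$ lie in $\mathrm{GL}_\nu(\mathbb Z_p)$. The modules $\mathfrak k_p,\mathfrak u_p$ consist exactly of the integral matrices in $\mathfrak k_{\mathbb Q_p},\mathfrak u_{\mathbb Q_p}$.
* **(P2)** For each nonzero weight $\chi$, some $\chi(t_i)-1$ is a unit of $\mathcal O$.
* **(P3)** Every invariant $\mathcal O$-submodule of $\mathfrak u_{\mathcal O}$ is an ideal and the sum of its weight components.

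For (P3), consider the weight projections and the operators $\mathrm{ad}\,x$, with $x$ in a basis of $\mathfrak u$. They lie in the linear span of $\mathrm{Ad}(\mathbf G)$. By density they are fixed $F$-linear combinations of elements of $\mathrm{Ad}(G)$, and the coefficients are integral for large $p$.

By (P1), $\exp\mathfrak k_p=\mathbf K(\mathbb Z_p)$ and $\exp\mathfrak u_p=\mathbf U(\mathbb Z_p)$. These groups have class less than $p$, so the Lazard correspondence applies [8, Ch. 10]. Closed normal subgroups correspond to ideals $I$, and $\exp x\equiv\exp x'$ modulo $\exp I$ if and only if $x\equiv x'$ modulo $I$.

Let $J\subset\mathfrak k_{\mathcal O}$ be an invariant submodule of finite index. Let $\Phi(J)$ be the set of nonzero weights of $\mathfrak k_{\mathcal O}/J$. Let $Y(J)$ be the module of weight-zero elements $y\in\mathfrak u_{\mathcal O}$ such that $\mathrm{ad}\,y$ acts

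* as zero on $(\mathfrak u_{\mathcal O}/J)_0$, and
* as multiplication by an element of $\mathcal O$ on each $(\mathfrak u_{\mathcal O}/J)_\chi$.

Finally, put
$$\ell(J)=\operatorname{length}(\mathfrak k_{\mathcal O}/J)+\operatorname{length}\big(\mathfrak u_{\mathcal O}/(\mathfrak k_{\mathcal O}+Y(J))\big).$$

**Lemma 10.** *Let $p$ be large. Let $N$ be a finite-index normal subgroup of $G$ such that $K/(K\cap N)$ is a $p$-group and $K_{\mathfrak v}\not\subset N$. Then there is an invariant finite-index submodule $J\subset\mathfrak k_{\mathcal O}$ with $\Lambda\cap\mathfrak v\not\subset J$ and*
$$[G:N]\ge p^{\ell(J)}\,o_{\mathfrak p}(\mathbb Z\Phi(J)).$$

*Proof.* **Step 1: construction of $J$.** Let $p^a$ be the exponent of $K/(K\cap N)$. If $k\in K\cap\exp(p^a\mathfrak k_p)$, then $b\log k\in p^a\Lambda$ for some integer $b$ prime to $p$. So $k^b$ is a $p^a$-th power in $K$, and hence $k\in N$.

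Since $K$ is dense in $\mathbf K(\mathbb Z_p)$, the map $K\to K/(K\cap N)$ extends continuously to $\mathbf K(\mathbb Z_p)$. Its kernel is $\exp I$ for an invariant ideal $I\subset\mathfrak k_p$. Put $J=I\otimes\mathcal O$. Then
$$[K:K\cap N]=p^{\operatorname{length}(\mathfrak k_{\mathcal O}/J)}.\tag{5}$$
The set $\log K_{\mathfrak v}$ lies in the $\mathbb Z_p$-span of $\Lambda\cap\mathfrak v$, so $\Lambda\cap\mathfrak v\not\subset J$. By (P3), $\exp I$ is normal in $\mathbf U(\mathbb Z_p)G_0$.

**Step 2: elements of $N\cap G_0$.** Let $g\in N\cap G_0$. Write $g=\exp(x)t$ with $x\in\mathfrak u_p$ and $t\in\langle t_1,\dots,t_n\rangle$. Let $x_\chi$ be the weight components of $x$. We claim that
$$x\equiv x_0\pmod J,\qquad x_0\in Y(J),\qquad\chi(g)\equiv1\pmod{\mathfrak p}\ \text{ for }\chi\in\Phi(J).\tag{6}$$

We have $[g,G_0]\subset N\cap K$. So, modulo $\exp I$, the element $g$ commutes with $G_0$, and by continuity with $\mathbf K(\mathbb Z_p)$. It therefore commutes with $c_i=\exp(y_i)t_i$. Since $t$ commutes with $c_i$, we get
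$$(\mathrm{Ad}(c_i)-1)x\in J.$$

On the weight space of $\chi$, the operator $\mathrm{Ad}(c_i)$ equals $\chi(t_i)\exp(\mathrm{ad}\,y_i)$. If $\chi\ne0$, then by (P2) some $\mathrm{Ad}(c_i)-1$ acts there as a unit scalar plus a nilpotent operator. It is thus invertible on $(\mathfrak u_{\mathcal O}/J)_\chi$, and $x_\chi\in J$. In weight zero we obtain $\exp(\mathrm{ad}\,y_i)x_0\equiv x_0$. Taking the logarithm gives $[y_i,x_0]\in J$ for all $i$.

Next, $\mathrm{Ad}(g)$ is trivial on $\mathfrak k_{\mathcal O}/J$. Hence
$$\exp(\mathrm{ad}\,x_0)=\chi(g)^{-1}\quad\text{on }(\mathfrak k_{\mathcal O}/J)_\chi.$$
The left side is unipotent, so $\chi(g)\equiv1\pmod{\mathfrak p}$ whenever this module is nonzero. Taking the logarithm shows that $\mathrm{ad}\,x_0$ is a scalar on the module, and is zero when $\chi=0$. The logarithms here are polynomials with $p$-integral coefficients, since $p>\nu$. Together with $[y_i,x_0]\in J$, this proves (6).

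**Step 3: the index.** Let $\Gamma_N$ be the image of $N\cap G_0$ in $\Gamma$. By (6), $o_{\mathfrak p}(\mathbb Z\Phi(J))$ divides $[\Gamma:\Gamma_N]$.

The assignment $g_i\mapsto y_i$ identifies $\Gamma\otimes\mathcal O$ with $\mathfrak u_{\mathcal O}/\mathfrak k_{\mathcal O}$. By (6), the module $(\Gamma/\Gamma_N)\otimes\mathcal O$ maps onto $\mathfrak u_{\mathcal O}/(\mathfrak k_{\mathcal O}+Y(J))$. If the latter has length $e$, then $p^e$ also divides $[\Gamma:\Gamma_N]$.

These two divisors are coprime. The lemma now follows from (5) and $[G:N]\ge[K:K\cap N][\Gamma:\Gamma_N]$. ∎

The module $J$ need not contain $p\mathfrak k_{\mathcal O}$. The next lemma nevertheless replaces it by a subspace in characteristic zero. For virtually nilpotent groups, the passage from finite quotients to Lie algebras in characteristic zero is due to [6].

**Lemma 11.** *Fix an integer $B\ge1$. The following holds for all sufficiently large $p$. If $J$ is an invariant submodule with $\ell(J)\le B$ and $\Lambda\cap\mathfrak v\not\subset J$, then there is an invariant $\mathfrak j\subset\mathfrak k_{\overline{\mathbb Q}}$ with*
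$$\mathfrak v\not\subset\mathfrak j,\qquad\Phi(\mathfrak j)=\Phi(J),\qquad u(\mathfrak j)-\varepsilon(\mathfrak j)\le\ell(J).\tag{7}$$

*Proof.* Suppose there are counterexamples $J_i$ at primes $p_i\to\infty$. We may assume that $\ell(J_i)=\ell$ and $\Phi(J_i)=\Phi$ are constant. We may also assume that one fixed basis vector of $\Lambda\cap\mathfrak v$ lies outside every $J_i$.

The invariant subspaces satisfying (7) form a constructible subset, defined over $F$, of a union of Grassmannians. By the Nullstellensatz, we reach a contradiction if we find such a subspace over some extension field of $F$.

**Step 1: an ultraproduct.** The module $J_i$ contains $p_i^B\mathfrak k_{\mathcal O_i}$. By (1), $Y(J_i)$ contains $p_i^B(\mathfrak u_{\mathcal O_i})_0$. Let $R$ be a nonprincipal ultraproduct of the rings $\mathcal O_i/p_i^B\mathcal O_i$.

The ring $R$ is Artinian local, and its ideals are the powers of the ideal generated by $(p_i)_i$. It contains $F$, because each nonzero element of $F$ is a unit at almost all primes. By Cohen's structure theorem in residue characteristic zero, $R$ has a subfield $\Omega\supset F$ that maps isomorphically onto its residue field. The length of an $R$-module is then its dimension over $\Omega$.

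Let $J\subset\mathfrak k_R$ and $Y\subset(\mathfrak u_R)_0$ be the ultraproducts of the images of $J_i$ and $Y(J_i)$. Each element of $Y$ acts by scalars on the weight components of $\mathfrak u_R/J$, and by zero in weight zero. The weight-zero part of $J$ lies in $Y$. Composition series of bounded length pass to ultraproducts, so
$$\ell=\dim_\Omega(\mathfrak k_R/J)+\dim_\Omega\big(\mathfrak u_R/(\mathfrak k_R+Y)\big).$$

Put $\mathfrak j=J\cap\mathfrak k_\Omega$ and $\mathfrak y=Y\cap\mathfrak u_\Omega$. The subspace $\mathfrak j$ is invariant and does not contain $\mathfrak v$. A weight space of $\mathfrak k_\Omega$ lies in $\mathfrak j$ exactly when its $R$-span lies in $J$. So $\Phi(\mathfrak j)=\Phi$.

**Step 2: comparing dimensions.** Let $\mathfrak q,\mathfrak l$ be as in §2.3, and let $\bar{\mathfrak y}$ be the image of $\mathfrak y$ in $\mathfrak q$. Put $W=J+Y$ and $\mathfrak w=\mathfrak j+\mathfrak y$. Comparing weight components gives $W\cap\mathfrak u_\Omega=\mathfrak w$. Hence
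$$\begin{aligned}\ell&=\dim\frac{\mathfrak u_R}{W}+\dim\frac{W\cap\mathfrak k_R}{J}\\&\ge\dim\frac{\mathfrak u_\Omega}{\mathfrak w}+\dim\frac{\mathfrak w\cap\mathfrak k_\Omega}{\mathfrak j}=\dim\mathfrak l+\dim\frac{\mathfrak q}{\mathfrak l+\bar{\mathfrak y}}.\end{aligned}$$
It follows that $\ell\ge u(\mathfrak j)-e$, where
$$e=\dim\frac{\mathfrak l+Z(\mathfrak q)+\bar{\mathfrak y}}{\mathfrak l+Z(\mathfrak q)}.$$

**Step 3: $e\le\varepsilon(\mathfrak j)$.** Since $\bar{\mathfrak y}\subset Z(\mathfrak q_0)$, the number $e$ is at most the first term in the definition of $\varepsilon$.

For the second term, recall that the ideals of $R$ form a chain. So for each $\chi\in\Phi$, some basis vector $x_\chi$ of $(\mathfrak k_\Omega)_\chi$ has the same annihilator in $(\mathfrak k_R/J)_\chi$ as that whole module. Consider the linear map
$$\bar{\mathfrak y}\to\bigoplus_{\chi\in\Phi}[\mathfrak q_0,\mathfrak q_\chi],\qquad y\mapsto([y,x_\chi])_\chi.$$
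If $y$ is in its kernel, the scalar by which $y$ acts on $(\mathfrak k_R/J)_\chi$ annihilates $x_\chi$, and hence the whole module. Thus the kernel lies in $Z(\mathfrak q)$. By nilpotency, $[\mathfrak q_0,\mathfrak q_\chi]\ne\mathfrak q_\chi$. Therefore $e\le\sum_{\chi\in\Phi}(\dim\mathfrak q_\chi-1)$.

So $\mathfrak j$ satisfies (7) over $\Omega$, which is the required contradiction. ∎

## 8. The lower bound in Theorem D

We have $\beta>0$ by the inequalities of §3, which did not use Theorem D. Put
$$\mathfrak v=\bigcap\{\mathfrak j:c^-(\mathfrak j)<\beta\},\qquad B=\lceil\beta\rceil.$$
By the definition of $\beta$, the subspace $\mathfrak v$ is thick.

Let $r$ be large. Call a prime $p$ *exceptional* if $p\le r$, or if
$$o_{\mathfrak p}(\mathbb Z\Phi)<r^{\mu(\mathbb Z\Phi)}$$
for some set $\Phi$ of nonzero weights. There are finitely many sets $\Phi$, and the empty set contributes no primes. By Proposition 5, the sum of $\log p$ over the exceptional primes $p>r$ is $O(r)$. Together with Chebyshev's bound, this shows that there are $O(r/\log r)$ exceptional primes.

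Let $M$ be the product, over the exceptional primes $p$, of the largest power of $p$ not exceeding $r^B$. Then $\log M\ll r$. Proposition 9 gives an element
$$1\ne g\in K_{\mathfrak v}^M\quad\text{with}\quad|g|\ll r.$$
We claim that $D_G(g)\ge r^\beta$.

Suppose not, and let $N$ be a normal subgroup of least index with $g\notin N$. Every nontrivial normal subgroup of $G/N$ contains the image of $g$. The Sylow subgroups of the nontrivial nilpotent group $KN/N$ are normal in $G/N$. So $KN/N$ is a $p$-group for a single prime $p$.

If $p$ were exceptional, then $|KN/N|<r^B$ would divide $M$, which would force $g\in N$. So $p$ is not exceptional, and in particular $p>r$.

Lemma 10 gives a module $J$ with $p^{\ell(J)}\le[G:N]<r^B$. Thus $\ell(J)\le B$, and Lemma 11 gives a subspace $\mathfrak j$ satisfying (7). Since $\mathfrak v\not\subset\mathfrak j$, we have $c^-(\mathfrak j)\ge\beta$. Therefore
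$$[G:N]\ge p^{\ell(J)}\,o_{\mathfrak p}(X(\mathfrak j))\ge r^{\,u(\mathfrak j)-\varepsilon(\mathfrak j)+\mu(X(\mathfrak j))}\ge r^\beta,$$
a contradiction. Hence $r^\beta\preceq\mathrm{RF}_G$. This completes the proof of Theorem D, and with it the proofs of Theorems A, B and C. ∎

## 9. The remaining gap

**Multiplicative orders.** For $\mathrm{BS}(1,2)$, our bounds are $r^{3/2}\preceq\mathrm{RF}_G\preceq r^2$. Suppose the lower exponent could be raised to $3/2+2\eta$ for some $\eta>0$, and put $\theta=(3+2\eta)/(3+4\eta)<1$.

For large $x$ there would then be an element $g$ of length $O(x^\theta)$ with $D_G(g)>x^{3/2+\eta}$. This element must lie in $\mathbb Z[1/2]$, and its numerator is at most $e^{O(x^\theta)}$ in absolute value. It dies in $\mathbb F_p\rtimes\langle2\rangle$ for every odd prime $p\le x$ with $\mathrm{ord}_p(2)\le x^{1/2+\eta}$. So there would be only $O(x^\theta)$ such primes. To my knowledge, no estimate of this strength is known.

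**Wieferich primes.** The correction $\varepsilon$ corresponds to actual finite quotients. For
$$G=\big(\mathbb Z[t^{\pm1}]/((t-2)^2)\big)\rtimes\langle t\rangle,$$
we have $u(0)=3$ and $\varepsilon(0)=1$. For odd $p$, sending $t$ to $2^p\bmod p^2$ gives a quotient whose order has $p$-part $p^2$ rather than $p^3$. The element $t-2$ survives in it exactly when $2^{p-1}\not\equiv1\pmod{p^2}$.

**Hirsch length.** Taking $d=n$ in Theorem B gives polycyclic groups with $r^{7h/6-O(1)}\preceq\mathrm{RF}_G$. So the best constant $c$ in a universal bound $r^{ch}$ lies between $7/6$ and $4/3$. We do not determine it.

## References

1. K. Bou-Rabee, *Quantifying residual finiteness*, J. Algebra 323 (2010), 729–737.
2. K. Bou-Rabee, J. Chen and A. Timashova, *Residual finiteness growths of lamplighter groups*, arXiv:1909.03535.
3. K. Bou-Rabee and D. B. McReynolds, *Extremal behavior of divisibility functions*, Geom. Dedicata 175 (2015).
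4. Y. Cornulier and R. Tessera, *On the vanishing of reduced 1-cohomology for Banach representations*, Ann. Inst. Fourier 70 (2020).
5. J. Deré and J. Matthys, *Residual finiteness growth in minimax groups*, arXiv:2510.21387.
6. J. Deré, J. Matthys and L. Vandeputte, *Residual finiteness growth in virtually nilpotent groups*, arXiv:2512.16585.
7. D. Franz, *Quantifying residual finiteness of linear groups*, J. Algebra 480 (2017).
8. E. I. Khukhro, *$p$-Automorphisms of Finite $p$-Groups*, Cambridge University Press, 1998.
9. J. C. Lennox and D. J. S. Robinson, *The Theory of Infinite Soluble Groups*, Oxford University Press, 2004.
10. C. R. Matthews, *Counting points modulo $p$ for some finitely generated subgroups of algebraic groups*, Bull. London Math. Soc. 14 (1982), 149–154.
11. D. V. Osin, *Exponential radicals of solvable Lie groups*, J. Algebra 248 (2002), 790–805.
12. M. Pengitore, *Residual finiteness and strict distortion of cyclic subgroups of solvable groups*, arXiv:1903.08123.
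13. P. Philippon, *Lemmes de zéros dans les groupes algébriques commutatifs*, Bull. Soc. Math. France 114 (1986), 355–383.
14. D. Segal, *Polycyclic Groups*, Cambridge University Press, 1983.
15. M. Waldschmidt, *Transcendance et exponentielles en plusieurs variables*, Invent. Math. 63 (1981), 97–127.
16. M. Waldschmidt, *Diophantine Approximation on Linear Algebraic Groups*, Springer, 2000.
17. B. A. F. Wehrfritz, *On the holomorphs of soluble groups of finite rank*, J. Pure Appl. Algebra 4 (1974), 55–69.
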